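\documentclass[10pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cNi}{\mathcal{N}i}

\title{The range of the total number of independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cNi(n)$ be the number of integers that occur as the number of independent sets of an $n$-vertex graph. We prove that
$$\log_2\frac{2^n}{\cNi(n)}=\left(\frac12+o(1)\right)\frac{(\log_2 n)^2}{\log_2\log_2 n},$$
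and we also find the second term of the expansion. The best previous bounds on this quantity had order $\log n$ and $\log^3 n$. Our construction produces an unbroken interval of values starting at $n+1$. For hypergraphs of rank at most $r\ge 3$, we determine the number of values up to a constant factor: it is $\Theta(2^{n-\log^* n})$ for $r=3$, and each further rank moves one level up the inverse Ackermann hierarchy. We give applications to avoiders in binary affine spaces and to independence polynomials.
\end{abstract}

\section{Introduction}

A set of vertices of a graph $G$ is \textit{independent} if it spans no edge. We write $i(G)$ for the number of independent sets of $G$, the empty set included. Following Prodinger and Tichy \cite{PT}, it is also called the \textit{Fibonacci number} of $G$. It is the value at $1$ of the \textit{independence polynomial} $I_G(z)=\sum_S z^{|S|}$, where $S$ runs over the independent sets, and it equals the number of cliques in the complement of $G$.

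Much of the literature on $i(G)$ is about its extreme values in a class of graphs. The inverse question asks which integers are attained at all; see Chan, Heilman and Panova \cite{CHP} for recent results on trees, planar graphs and sparse graphs. Here we fix only the number of vertices. Let $\cG_n$ be the family of $n$-vertex graphs, so that $n+1\le i(G)\le 2^n$ for $G\in\cG_n$.

\begin{definition}
$\cNi(n):=|\{i(G):G\in\cG_n\}|$.
\end{definition}

This function was first studied, in the language of cliques, by Erd\H{o}s and Ern\'e.

\begin{theorem}[\cite{EE}]\label{thm:EE}
We have $\cNi(n)=o(2^nn^{-2/5})$. For large $n$, every integer between $n+1$ and $2^{n-6n^{5/6}}$ is the Fibonacci number of an $n$-vertex graph.
\end{theorem}

Kov\'acs and Nagy \cite{KN} arrived at the problem independently. They proved that $\cNi(n)=O(2^nn^{-0.2075})$, and that $\cNi(n)\ge 2^{n-2^{(1+o(1))\sqrt{\log n}}}$ for infinitely many $n$. (Logarithms are to base $2$.) Neve, Pokrovskiy and Shapiro \cite{NPS} then improved the lower bound, so that the best known estimates for large $n$ became
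$$0.4\log n\le n-\log\cNi(n)\le 4\ln(2)\log^3n.$$
The following problem is posed in both \cite{KN} and \cite{NPS}; the latter asks in particular for the correct power of $\log n$.

\begin{problem}
How fast does $2^n/\cNi(n)$ grow?
\end{problem}

We improve both bounds until they agree in the first two terms. Put
$$F(n)=\frac{\log^2n}{2(\log\log n-\log\log\log n)},\qquad \Delta(n)=\frac{\log^2n}{(\log\log n)^2}.$$

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}[label=(\alph*)]
\item $\cNi(n)\le 2^{n-F(n)+C\Delta(n)}$.
\item Every integer $k$ with $n+1\le k\le 2^{n-F(n)-C\Delta(n)}$ is the Fibonacci number of an $n$-vertex graph.
\end{enumerate}
Consequently,
$$n-\log\cNi(n)=\frac{\log^2n}{2\log\log n}\left(1+\frac{\log\log\log n+O(1)}{\log\log n}\right).$$
\end{theorem}

Kov\'acs and Nagy also asked for the number $\cNi_r(n)$ of values of $i(H)$, where $H$ is an $n$-vertex hypergraph of rank at most $r$, that is, with edges of size at most $r$. Here a set is independent if it contains no edge. The answer involves the Ackermann functions on the non-negative integers,
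$$A_1(x)=2^x,\qquad A_{s+1}(0)=1,\qquad A_{s+1}(x+1)=A_s(A_{s+1}(x)),$$
and their inverses $\alpha_s(n)=\min\{x:A_s(x)\ge n\}$. Thus $\alpha_1(n)=\lceil\log n\rceil$ and $\alpha_2(n)=\log^*n$.

\begin{theorem}\label{thm:hyper}
For every fixed $r\ge3$, we have $\cNi_r(n)=\Theta\big(2^{n-\alpha_{r-1}(n)}\big)$.
\end{theorem}

The paper is organised as follows. Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:upper} proves Theorem \ref{thm:main}(a). In Section \ref{sec:main} we construct a small graph which controls a long block of binary digits of $i(G)$. Section \ref{sec:comb} combines such graphs to prove Theorem \ref{thm:main}(b). Theorem \ref{thm:hyper} is proved in Section \ref{sec:hyper}. Section \ref{sec:appl} contains the applications, and we close with some open questions.

\section{Preliminaries, notation}\label{sec:prelim}

Graphs are finite and simple, and $\nn=\{0,1,2,\dots\}$. Intervals $[a,b]$ consist of integers, except in Subsection \ref{subsec:hyperupper}. We write $K_t$ and $\overline{K_t}$ for the complete and the empty graph on $t$ vertices. The disjoint union of two graphs is $G_1\sqcup G_2$. A \textit{partial join} of $G_1$ and $G_2$ arises from $G_1\sqcup G_2$ by adding any set of edges between the two graphs. Adding all of them gives the \textit{full join} $G_1\triangledown G_2$.

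In Sections \ref{sec:upper} and \ref{sec:comb}, $n$ is sufficiently large and
$$\ell=\log n,\qquad\lambda=\log\ell,\qquad q=\lambda-\log\lambda,\qquad\Delta=\Delta(n)=\ell^2/\lambda^2.$$
Thus $2^q=\ell/\lambda$ and $F(n)=\ell^2/(2q)$. Note that
\begin{equation}\label{eq:shift}
\frac{\ell^2}{2(q+O(1))}=F(n)+O(\Delta).
\end{equation}

\section{Upper bound}\label{sec:upper}

As in \cite{KN}, we start from the fact that a graph with many independent sets has a small vertex cover, and we count graphs with such a cover. The new step is to count only the part of the graph that is visible at a well-chosen scale $M$. The first $M$ binary digits of $i(G)/2^n$ are essentially determined by the vertices of the cover that have degree at most $M$. These digits can be arbitrary only if about $\log M$ of those vertices have degree close to $M$, and each such vertex roughly halves $i(G)$.

Throughout this section, let
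$$Q=q+11,\qquad\kappa=\frac{\ell^2}{2Q}-\Delta,$$
and note that $\lambda/2\le Q\le\lambda$.

\subsection{Counting profiles}

A \textit{profile} on a finite set $U$ assigns a number $a(T)\in\nn$ to each nonempty $T\subseteq U$. Its \textit{degrees} are $d_u=\sum_{T\ni u}a(T)$ for $u\in U$. A bipartite graph between $U$ and a set $V_L$ has a profile, in which $a(T)$ is the number of vertices of $V_L$ with neighbourhood $T$. The profile and $|V_L|$ determine the bipartite graph up to relabelling $V_L$.

\begin{lemma}\label{lem:gf}
Let $\eta>0$, and let $0<z_u\le1-\eta$ for all $u\in U$. The number of profiles with given degrees $(d_u)_{u\in U}$ is at most
$$\prod_{u\in U}z_u^{-d_u}\cdot\exp\Big(\frac1\eta\prod_{u\in U}(1+z_u)\Big).$$
\end{lemma}
\begin{proof}
Write $z^T=\prod_{u\in T}z_u$. The number in question is the coefficient of $\prod_u z_u^{d_u}$ in $\prod_{T\ne\emptyset}(1-z^T)^{-1}$, a power series with non-negative coefficients. Now use $(1-y)^{-1}\le\exp(y/\eta)$ for $0\le y\le1-\eta$, and $\sum_Tz^T=\prod_u(1+z_u)$.
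\end{proof}

\begin{definition}
A sequence $(d_u)_{u\in U}$ of natural numbers is \textit{$t$-thin} if $|U|\le\ell^2$ and the entries greater than $\ell^2$, listed as $d_1\ge d_2\ge\dots$, satisfy $d_j\le2^{t+1-jQ/t}$ for all $j$.
\end{definition}

\begin{lemma}\label{lem:thin}
Let $\ell/\lambda\le t\le\ell$ and $M=2^t$. The number of profiles with a given $t$-thin degree sequence is at most $2^{M/3}$.
\end{lemma}
\begin{proof}
Put $\rho=t/Q$, $\eta=\ell^{-2}$ and $b=\lfloor t-4\rho\rfloor$. Since $\rho\ge\ell/\lambda^2$, both $M$ and $2^\rho$ exceed every fixed power of $\ell$. We apply Lemma \ref{lem:gf}. If $d_u\le\ell^2$, let $z_u=\eta$. If $u$ carries the entry $d_j>\ell^2$, let
$$z_u=\begin{cases}1-\eta&\text{if }j\le b,\\ 2^{-(j-b)/\rho}&\text{if }j>b.\end{cases}$$
As $\rho\le\ell$, all these values are at most $1-\eta$. Summing geometric series gives
$$\sum_{j\ge1}2^{-j/\rho}\le\frac\rho{\ln2},\qquad\sum_{j\ge1}j2^{-j/\rho}\le\frac{\rho^2}{(\ln2)^2}\le3\rho^2.$$
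The first inequality yields
$$\frac1\eta\prod_u(1+z_u)\le\ell^2\cdot e\cdot2^b\cdot e^{\rho/\ln2}\le e\ell^22^{t-\rho}=o(M).$$

Next consider $\sum_ud_u\log(1/z_u)$. The entries $d_u\le\ell^2$ contribute at most $2\lambda\ell^4=o(M)$. The entries $d_j$ with $j\le b$ contribute at most $\ell\cdot2M\cdot O(\eta)=o(M)$. Since $b/\rho\ge Q-5$, the remaining entries contribute at most
$$\sum_{j>b}2M\,2^{-j/\rho}\,\frac{j-b}\rho\le2M\cdot2^{5-Q}\cdot3\rho\le\frac M4,$$
where we used $\rho\le2\ell/\lambda$ and $2^Q=2^{11}\ell/\lambda$. Hence there are at most $2^{M/4+o(M)}$ profiles.
\end{proof}

\subsection{Choosing the scale}

\begin{lemma}\label{lem:scale}
Let $G\in\cG_n$ satisfy $i(G)>2^{n-\kappa}$. Then $V(G)$ splits into an independent set $V_L$ and a set $V_R$ with $|V_R|\le\ell^2$, with the following property. Let $d_v$ be the number of neighbours of $v\in V_R$ in $V_L$. For some integer $t$ with $\ell/\lambda\le t\le\ell$, the numbers $d_v$ that are at most $2^t$ form a $t$-thin sequence.
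\end{lemma}
\begin{proof}
Let $V_R$ be the vertex set of a maximal matching, with $\nu$ edges, say. Its complement $V_L$ is independent. Since $i(G)\le(3/4)^\nu2^n$, we have $|V_R|=2\nu\le5\kappa\le\ell^2$.

Call $v\in V_R$ \textit{heavy} if $d_v>\ell^2$. At most $2^{n-d_v}$ independent sets contain $v$. So if there are $h$ heavy vertices, then
$$2^{n-\kappa}<i(G)\le2^{n-h}+\ell^22^{n-\ell^2}\le2^{n-h}+2^{n-\kappa-1},$$
and therefore $h\le\kappa+1$.

Let $h(t)$ be the number of heavy vertices with $d_v\le2^t$. Choose an integer $t\in[0,\lfloor\ell\rfloor]$ that maximises $t^2/(2Q)-h(t)$. Comparison with $\lfloor\ell\rfloor$ gives
$$\frac{t^2}{2Q}\ge\frac{(\ell-1)^2}{2Q}-\kappa-1\ge\frac\Delta2,$$
so $t\ge\ell/\lambda$. List the degrees at most $2^t$ of heavy vertices as $d_1\ge d_2\ge\dots$. Given $j$, let $s\in[0,t-1]$ satisfy $2^s<d_j\le2^{s+1}$. By the choice of $t$,
$$j\le h(t)-h(s)\le\frac{t^2-s^2}{2Q}\le\frac{t(t-s)}Q.$$
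Thus $s\le t-jQ/t$, and $d_j\le2^{t+1-jQ/t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Fix $t$, let $M=2^t\le n$, and consider the graphs $G$ with $i(G)>2^{n-\kappa}$ for which Lemma \ref{lem:scale} gives this $t$. Let $U=\{v\in V_R:d_v\le M\}$ and $G'=G[V_L\cup U]$. Every independent set of $G$ not counted by $i(G')$ contains a vertex $v\in V_R$ with $d_v>M$, so
$$0\le i(G)-i(G')\le\ell^22^{n-M}.$$
Up to isomorphism, $G'$ is determined by $|V_L|$, the graph $G[U]$, the degrees $(d_u)_{u\in U}$ and the profile of the edges between $U$ and $V_L$. There are $2^{O(\ell^4)}$ choices for the first three, and then at most $2^{M/3}$ for the last by Lemma \ref{lem:thin}. So these graphs $G$ give at most
$$2^{M/3+O(\ell^4)}\big(\ell^22^{n-M}+1\big)\le2^{n-M/2}$$
values of $i(G)$. There are at most $\ell$ choices of $t$, and $M\ge2^{\ell/\lambda}$ for each of them. Hence all graphs with $i(G)>2^{n-\kappa}$ together give at most $2^{n-\kappa}$ values. It follows that $\cNi(n)\le2^{n-\kappa+1}$, and \eqref{eq:shift} completes the proof.
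\end{proof}

\section{Construction: main part}\label{sec:main}

We work in the framework of Kov\'acs and Nagy \cite{KN}. Our graphs are partial joins of a large empty graph with a small graph $R$, and $R$ is a full join of pieces, each responsible for a block of binary digits. The binary weights, and the use of a clique whose vertices shift one block to different positions, also come from \cite{KN}. From Neve, Pokrovskiy and Shapiro \cite{NPS} we take the idea of reading the digits from the least significant one upwards, so that side effects on higher digits do no harm. The new ingredient is a piece that addresses $2^d$ digits with only $d+O(\log d)$ vertices, while occupying only $O(2^d)$ vertices of the empty graph.

In this section, $V_L$ is the vertex set of $\overline{K_N}$.

\subsection{Controlling digits}

\begin{definition}
A graph $R$ \textit{controls} a finite set $J\subseteq\nn$ if one can choose distinct pairs $f_j$ $(j\in J)$ between $V_L$ and $V(R)$, and fix the adjacency of all other such pairs, so that the following holds. In each of the $2^{|J|}$ resulting partial joins $G$, adding or deleting the edge $f_j$ changes $i(G)$ by an odd multiple of $2^j$.
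\end{definition}

We call the $f_j$ \textit{variable pairs}. Deleting an edge increases $i(G)$ by the number of independent sets of the new graph that contain both of its ends. Note also that if $R$ controls $J$, then it controls every subset of $J$.

\begin{lemma}\label{lem:control}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $K_1$ controls $\{j\}$ for every $j\in[0,N-1]$.
\item If $R_1$ controls $J_1$ and $R_2$ controls $J_2$, then $R_1\triangledown R_2$ controls $J_1\cup J_2$.
\item If $R$ controls $[0,N-1]$, then the Fibonacci numbers of the partial joins of $\overline{K_N}$ and $R$ cover all residues modulo $2^N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Give the single vertex one variable pair and exactly $j$ further non-neighbours in $V_L$.

(b) We may assume that $J_1\cap J_2=\emptyset$. Join each piece to $V_L$ as before. An independent set that meets one piece misses the other, so the effect of each variable pair is unchanged.

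(c) Take two different settings of the variable pairs, and let $j$ be least such that they differ at $f_j$. Pass from one to the other, changing one pair at a time. The total change of $i(G)$ is an odd multiple of $2^j$. Hence the $2^N$ settings give distinct residues modulo $2^N$.
\end{proof}

The goal of this section is the following statement.

\begin{proposition}\label{prop:piece}
Let $d,s\ge1$, $m=2^d$, $c=\lceil\log(d+1)\rceil$ and $N\ge4m$. Then $\overline{K_{d+2c}}\sqcup K_s$ controls every interval $J\subseteq[d,N-2m]$ with $|J|\le sm$.
\end{proposition}

\subsection{The vertices and edges}\label{subsec:edges}

Denote the vertex set of $\overline{K_{d+2c}}$ by
$$U=\{u_0,\dots,u_{d-1}\}\cup\{u_{j,0},u_{j,1}:0\le j<c\}.$$
Give $u_j$ the weight $w(u_j)=2^j$, give each $u_{j,0}$ and $u_{j,1}$ weight $1$, and extend $w$ additively to subsets of $U$. For $x\in[0,m-1]$, let $x_0,\dots,x_{d-1}$ be the binary digits of $x$, and let $\sigma_0,\dots,\sigma_{c-1}$ be the binary digits of $x_0+\dots+x_{d-1}$. Define
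$$B_x=\{u_j:x_j=1\}\cup\{u_{j,\sigma_j}:0\le j<c\}.$$
This is a variant of Berger's code \cite{Berger}. It satisfies
\begin{equation}\label{eq:code}
w(B_x)=x+c,\qquad\text{and}\qquad B_y\not\subseteq B_x\ \text{ for }y\ne x.
\end{equation}
Indeed, if $B_y\subseteq B_x$, then the second parts of the two sets coincide. So $x$ and $y$ have equally many ones, while every one of $y$ is a one of $x$. This forces $x=y$.

Split $V_L$ into the following parts:
\begin{itemize}
\itemsep0em
\item vertices $a_0,\dots,a_{m-1}$, where the neighbourhood of $a_x$ in $U$ is $B_x$;
\item for each $u\in U$, a set $P_u$ of $w(u)$ vertices whose only neighbour in $U$ is $u$;
\item a set $Z$ of the remaining $N-2m+1-2c\ge0$ vertices, which have no neighbour in $U$.
\end{itemize}
Let $v_1,\dots,v_s$ be the vertices of $K_s$, and choose integers $t_1,\dots,t_s\in[0,|Z|]$. The vertex $v_k$ has no neighbour in any $P_u$, and is adjacent to all but exactly $t_k$ vertices of $Z$. The pairs $v_ka_x$ are variable.

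\subsection{The effect of a variable pair}\label{subsec:effect}

\begin{proof}[Proof of Proposition \ref{prop:piece}]
Fix $k$ and $x$, and set all variable pairs other than $v_ka_x$ arbitrarily. When $v_ka_x$ is a non-edge, an independent set containing $v_k$ and $a_x$ contains no other vertex of $K_s$, and it meets $U$ in a subset $S$ of $U\setminus B_x$. The number of such independent sets is therefore
\begin{equation}\label{eq:effect}
\sum_{S\subseteq U\setminus B_x}2^{g(S)},
\end{equation}
where $g(S)$ counts the vertices of $V_L\setminus\{a_x\}$ with no neighbour in $S\cup\{v_k\}$.

If $S=U\setminus B_x$, then by \eqref{eq:code} every $a_y$ with $y\ne x$ has a neighbour in $S$. So $g(S)=t_k+w(B_x)=t_k+c+x$. For every other $S$ in the sum, $g(S)\ge t_k+w(U\setminus S)>t_k+c+x$. Thus \eqref{eq:effect} is an odd multiple of $2^{t_k+c+x}$.

The pairs at $v_k$ therefore serve the $m$ positions in $[t_k+c,t_k+c+m-1]$. By the choice of $t_k$, this can be any block of $m$ consecutive integers in $[c,N-m-c]$. The latter interval has at least $m$ elements, and it contains $J$ because $c\le d\le m$. So we can cover $J$ by $s$ such blocks. Keep one variable pair for each $j\in J$, and fix the others arbitrarily.
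\end{proof}

\section{Construction: combination of multiple parts}\label{sec:comb}

Measure the position of a digit by its distance from $N$. With $s$ of order $2^q$, one piece covers the distances from about $2^d$ to about $2^{d+q}$, at a cost of $d+O(2^q)$ vertices. Summing over $d\approx q,2q,\dots,\ell$ explains the term $\ell^2/(2q)$.

\begin{proposition}\label{prop:residues}
Let $n/3\le N\le n$. There is a graph $R$ with at most $F(n)+O(\Delta)$ vertices and with $i(R)\le n^2$ that controls $[0,N-1]$.
\end{proposition}
\begin{proof}
Let $q_0=\lfloor q\rfloor$, $m_j=2^{jq_0}$ and $s=2^{q_0+2}\le4\ell/\lambda$. Let $h$ be the largest integer with $4m_h\le N$, so that $hq_0\le\ell$. For $1\le j\le h$, the interval
$$J_j=[N-4m_{j+1},\,N-4m_j-1]\cap[\lceil\ell\rceil,N]$$
has at most $4m_{j+1}=sm_j$ elements and lies in $[jq_0,N-2m_j]$. By Proposition \ref{prop:piece} with $d=jq_0$, it is controlled by a graph $R_j$ with
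$$|V(R_j)|=jq_0+O(\lambda)+s,\qquad i(R_j)\le(s+1)2^{jq_0+O(\lambda)}\le n\ell^{O(1)}.$$
Since $4m_{h+1}>N$, these intervals cover all of $[0,N-1]$ apart from at most $\lceil\ell\rceil+4m_1=O(\ell)$ positions. Control each of those by a copy of $K_1$, and let $R$ be the full join of all the pieces. By Lemma \ref{lem:control}, $R$ controls $[0,N-1]$. A nonempty independent set of $R$ lies within one piece, so $i(R)\le n\ell^{O(1)}\le n^2$. Finally, by \eqref{eq:shift},
$$|V(R)|\le\frac{q_0h(h+1)}2+O\Big(\frac{h\ell}\lambda\Big)+O(\ell)\le\frac{\ell^2}{2q_0}+O(\Delta)=F(n)+O(\Delta).\qedhere$$
\end{proof}

It remains to correct the leading digits and the number of vertices.

\begin{lemma}\label{lem:add}
Suppose that $G$ has an independent set of size $M$. Let $z\ge w$ be a sum of at most $w$ powers of two, each at most $2^M$. Then some graph on $|V(G)|+w$ vertices has exactly $i(G)+z$ independent sets.
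\end{lemma}
\begin{proof}
While there are fewer than $w$ summands, one of them exceeds $1$ and can be split into two halves. So we may assume that there are exactly $w$. For each summand $2^j$ in turn, add a vertex adjacent to all existing vertices except for $j$ vertices of the given independent set. This creates exactly $2^j$ new independent sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By Theorem \ref{thm:EE}, we may assume that $k\ge2^{n/2}$. Let
$$M=\lfloor\log k\rfloor-2,\qquad p=\lceil2\ell\rceil,\qquad N=M-p,$$
and take $R$ from Proposition \ref{prop:residues}. By Lemma \ref{lem:control}(c), some partial join $G_0$ of $\overline{K_N}$ and $R$ satisfies $i(G_0)\equiv k\pmod{2^N}$. Moreover, $i(G_0)\le2^Ni(R)\le2^M$.

Obtain $G$ from $G_0$ by adding $p$ vertices, each with neighbourhood $V(R)$. Then $G$ has an independent set of size $M$, and
$$i(G)=i(G_0)+(2^p-1)2^N\le2^{M+1}.$$
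Hence $z=k-i(G)$ is a multiple of $2^N$ with $2^{M+1}\le z<2^{M+3}$. In particular, it is a sum of at most $p+7$ powers of two, each at most $2^M$. Put $w=n-|V(G)|=n-M-|V(R)|$. If $C$ is large enough, then the upper bound on $k$ gives $w\ge p+7$. Also $z\ge n\ge w$, so Lemma \ref{lem:add} yields the required graph.
\end{proof}

\section{Hypergraphs of bounded rank}\label{sec:hyper}

We now prove Theorem \ref{thm:hyper}. Edges of size one are allowed. For convenience we also allow the empty edge, which only adds the value $i(H)=0$. The functions $A_s$ are increasing, and $A_s(x+1)\ge2^{A_s(x)}$ for $s\ge2$. It follows that $A_s(3x)\ge A_s(x)^3$ for all $s,x\ge1$.

\subsection{Lower bound}

\begin{proposition}
For every $r\ge3$ there is a constant $C_r$ such that, for large $n$, every integer $k$ with $0\le k\le2^{n-\alpha_{r-1}(n)-C_r}$ equals $i(H)$ for an $n$-vertex hypergraph $H$ of rank at most $r$.
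\end{proposition}
\begin{proof}
Adding a new vertex that forms an edge on its own does not change $i(H)$, so it suffices to use at most $n$ vertices. The values $1\le k\le n+1$ are given by $K_{k-1}$.

We use induction on $r$, and put $s=r-2$. For large $b$, every integer from $0$ to $2^{b-\alpha_s(b)^2}$ is attained in rank at most $r-1$ on $b$ vertices. This follows from Theorem \ref{thm:main}(b) if $r=3$, and from the induction hypothesis otherwise. Fix a large constant $c$ and let $b_j=A_{s+1}(j+c)^3$ for $j\ge0$. For $j\ge1$ and $x=A_{s+1}(j+c-1)$, we have $b_j=A_s(x)^3\le A_s(3x)$. Hence
\begin{equation}\label{eq:bj}
\alpha_s(b_j)^2\le9x^2\le b_{j-1}.
\end{equation}

Let $2^N\le k<2^{N+1}$, where we may assume $N>b_0$. Let $h\le\alpha_{r-1}(N)$ be the least index with $b_h\ge N$, and redefine $b_h=N$. This preserves \eqref{eq:bj}. Cutting the binary expansion into blocks, we can write $k-2^N$ as the sum of at most $b_0$ powers of two below $2^N$ and of $h$ terms
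$$y_j2^{N-b_j},\qquad0\le y_j<2^{b_j-b_{j-1}},\quad1\le j\le h.$$
Each of these summands equals $i(H')$ for a hypergraph $H'$ of rank at most $r-1$ on a common set of $N$ vertices. For the powers of two, use edges of size one. For the other terms, realise $y_j$ on $b_j$ vertices by \eqref{eq:bj} and leave the rest isolated.

For each $H'$, add a new vertex $v$ and take the edges $f\cup\{v\}$ for all $f\in E(H')$. Join any two new vertices by an edge of size two. The resulting hypergraph has rank at most $r$, has at most $N+\alpha_{r-1}(N)+b_0$ vertices, and has $2^N+\sum i(H')=k$ independent sets. So $C_r=b_0$ works.
\end{proof}

\subsection{Upper bound}\label{subsec:hyperupper}

Fix $r\ge3$. Let $p(H)=i(H)/2^{|V(H)|}$ be the probability that a uniformly random vertex set is independent. Let $D_s$ be the set of values of $p(H)$ over all hypergraphs of rank at most $s$. Balister, Bollob\'as and Gunderson \cite{BBG} proved that $D_s$ is closed and has no infinite increasing sequence; related results for CNF formulas are due to Akmal and Williams \cite{AW} and Tantau \cite{Tantau}. We give a quantitative form of the matching arguments used in that line of work.

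Let $D_{s,m}$ be the set of sums of $m$ elements of $D_s$, with $D_{s,0}=\{0\}$. These sets increase with $m$, since $0\in D_s$. In this subsection intervals are real, and $\mu(X,\eps)$ is the Lebesgue measure of $X+[0,\eps]$.

\begin{lemma}\label{lem:dich}
Let $H$ have rank at most $r$, let $T,s\ge1$ be integers, and put $\gamma=r2^r$.
\begin{enumerate}[label=(\alph*)]
\item Either $p(H)\le2^{-T}$, or some set of at most $\gamma T$ vertices meets every edge.
\item If every edge has at most $s$ vertices outside a set $W$, then $p(H)\in D_{s,2^{|W|}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume that no edge is empty. Take a maximal family of disjoint edges. If it has at least $2^rT$ members, then $p(H)\le(1-2^{-r})^{2^rT}\le2^{-T}$. Otherwise take its union.

(b) Conditioning on the intersection of the random set with $W$ shows that $p(H)$ is an average of $2^{|W|}$ elements of $D_s$. The set $D_s$ is closed under halving, as one can add a new vertex that forms an edge on its own.
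\end{proof}

Put $\Psi_1(x)=2^{x^4}$, and $\Psi_s(x)=A_s(2^{x^4})$ for $s\ge2$. For large $x$ and all $j\ge0$, the $j$-th iterate satisfies
\begin{equation}\label{eq:iterate}
\Psi_s^{(j)}(x)\le A_{s+1}(j+x).
\end{equation}
To see this, let $g(x)=x^5$ if $s=1$, and $g(x)=2^{x^5}$ if $s\ge2$. For large $x$, we have $g(\Psi_s(x))\le A_s(g(x))$. This is immediate for $s=1$, and for $s\ge2$ it follows from $2^{A_s(y)^5}\le A_s(y+2)$ for large $y$. Also $g(x)\le A_{s+1}(x)$ for large $x$. Induction on $j$ now gives $g(\Psi_s^{(j)}(x))\le A_{s+1}(j+x)$, which implies \eqref{eq:iterate}.

\begin{lemma}\label{lem:sums}
For $1\le s\le r$ and all large integers $x$, we have $\mu\big(D_{s,2^{x^3}},2^{-\Psi_s(x)}\big)\le2^{-x}$.
\end{lemma}
\begin{proof}
Let $m=2^{x^3}$. We use induction on $s$. The set $D_1$ consists of $0$ and the numbers $2^{-j}$ with $j\in\nn$. So it is covered by $T+1$ intervals of length $2^{-T}$, and
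$$\mu(D_{1,m},2^{-T})\le(T+1)^m(m+1)2^{-T}.$$
For $T=2^{x^4}$ this is at most $2^{-x}$.

For $s\ge2$, let $T_0=2m$ and $T_j=\Psi_{s-1}(T_{j-1})$. Take $1\le j\le m$ and write $T=T_{j-1}$. By Lemma \ref{lem:dich}, each element of $D_s$ is at most $2^{-T-1}$ or lies in $D_{s-1,2^{\gamma(T+1)}}$. Since $j2^{\gamma(T+1)}\le2^{T^3}$, we get
$$D_{s,j}\subseteq\big(D_{s,j-1}+[0,2^{-T-1}]\big)\cup D_{s-1,2^{T^3}}.$$
As $T_j\ge T+1$, the induction hypothesis gives
$$\mu(D_{s,j},2^{-T_j})\le\mu(D_{s,j-1},2^{-T_{j-1}})+2^{-T_{j-1}}.$$
Therefore $\mu(D_{s,m},2^{-T_m})\le(m+1)2^{-2m}\le2^{-x}$. Finally, $T_m\le A_s(3m)\le\Psi_s(x)$ by \eqref{eq:iterate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}, upper bound]
We claim that for all large integers $T$,
\begin{equation}\label{eq:three}
D_r\subseteq[0,2^{-T}]\ \cup\ \tfrac12\big(D_r+[0,2^{-T-1}]\big)\ \cup\ D_{r-2,2^{T^3}}.
\end{equation}
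Let $H$ have rank at most $r$, with $p(H)>2^{-T}$. By Lemma \ref{lem:dich}(a), some set $W$ of at most $\gamma T$ vertices meets every edge. For $v\in W$, let $H_v$ be the hypergraph on $V(H)\setminus\{v\}$ with edges $f\setminus\{v\}$, where $v\in f\in E(H)$. Let $H-v$ be obtained by deleting $v$ and the edges containing it. Then
$$0\le p(H)-\tfrac12p(H-v)\le\tfrac12p(H_v).$$
So if $p(H_v)\le2^{-T-1}$ for some $v\in W$, then $p(H)$ lies in the second set of \eqref{eq:three}. Otherwise, for each $v\in W$, some set $W_v$ of at most $\gamma(T+1)$ vertices meets every edge of $H_v$. The set $W\cup\bigcup_{v\in W}W_v$ has at most $T^3$ vertices and contains at least two vertices of every edge of $H$. By Lemma \ref{lem:dich}(b), $p(H)$ lies in the third set. This proves the claim.

Let $T_0$ be a large constant, $T_j=\Psi_{r-2}(T_{j-1})$ and $\mu_j=\mu(D_r,2^{-T_j})$. Then $T_j\ge T_{j-1}+2$. Applying \eqref{eq:three} and Lemma \ref{lem:sums} with $T=x=T_{j-1}$, we obtain
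$$\mu_j\le\tfrac12\mu_{j-1}+3\cdot2^{-T_{j-1}}.$$
As $T_j\ge2j$, it follows that $\mu_j=O(2^{-j})$. For large $n$, take $j=\alpha_{r-1}(n)-T_0-1$, so that $T_j\le n$ by \eqref{eq:iterate}. The values of $p$ on $n$-vertex hypergraphs are multiples of $2^{-n}$. Hence
$$2^{-n}\cNi_r(n)\le\mu(D_r,2^{-n})\le\mu_j=O\big(2^{-\alpha_{r-1}(n)}\big).\qedhere$$
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Sizes of $[k,1]$-avoiders}

A set $S\subseteq\ff_2^n$ is a \textit{$[k,1]$-avoider} if no $k$-dimensional affine subspace meets it in exactly one point. A conjecture of Kov\'acs and Nagy \cite{KNavoid} implies that, for fixed $k$, such sets have only $o(2^n)$ different sizes.

Kov\'acs \cite{Kovacs} observed that an $n$-vertex hypergraph $H$ of rank at most $k-1$ gives a $[k,1]$-avoider of size $2^n-i(H)$, namely the set of characteristic vectors of the non-independent sets. Indeed, this set is a union of affine subspaces of codimension at most $k-1$, and each of them meets a $k$-dimensional affine subspace in no point or in at least two. Our theorems therefore give the following improvement of the bound in \cite[Section 7]{KN}.

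\begin{cor}
For all large $n$, the $[3,1]$-avoiders in $\ff_2^n$ have at least $2^{n-F(n)-O(\Delta(n))}$ different sizes. For fixed $k\ge4$, the $[k,1]$-avoiders have $\Omega(2^{n-\alpha_{k-2}(n)})$ different sizes.
\end{cor}

\subsection{The number of independence polynomials}

Kov\'acs and Nagy \cite{KN} asked how many independence polynomials the $n$-vertex graphs have, and noted an exponential lower bound. The piece of Section \ref{sec:main} gives the order of the exponent.

\begin{proposition}
$|\{I_G:G\in\cG_n\}|=2^{\Theta(n^2)}$.
\end{proposition}
\begin{proof}
The upper bound is the number of graphs. For the lower bound, let $m=2^d$ satisfy $n/16<m\le n/8$. Take the graph of Subsection \ref{subsec:edges} with $s=m$ and $Z=\emptyset$. Add $m$ disjoint triangles, and join $v_k$ to all vertices of exactly $m-k$ of them. For large $n$ this uses at most $8m$ vertices, and we pad with isolated vertices. The padding multiplies all the polynomials by the same factor, so we ignore it.

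As in \eqref{eq:effect}, deleting the edge $v_ka_x$ increases $I_G(z)$ by
$$z^2(1+3z)^k\sum_{S\subseteq U\setminus B_x}z^{|S|}(1+z)^{g(S)}.$$
Expand this in powers of $1+z$. By the computation in Subsection \ref{subsec:effect}, the lowest term is $\pm2^k(1+z)^{c+x}$. Given two different settings of the $m^2$ variable pairs, let $x$ be least such that they differ at some pair $v_ka_x$. In the difference of the two polynomials, the coefficient of $(1+z)^{c+x}$ is a nonempty signed sum of distinct powers of two, so it is nonzero. We thus obtain $2^{m^2}\ge2^{n^2/256}$ different polynomials.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} determines the first two terms of $n-\log\cNi(n)$. Unlike Theorem \ref{thm:hyper}, it does not give the number of values up to a constant factor, since an error of order $\Delta(n)$ remains in the exponent. We did not optimise the constants in this error, and we do not know whether the next term exists.

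\begin{problem}
Does $\big(n-\log\cNi(n)-F(n)\big)/\Delta(n)$ converge as $n\to\infty$?
\end{problem}

Our hypergraph construction uses edges of several sizes. It would be interesting to know whether the lower bound of Theorem \ref{thm:hyper} holds for $r$-uniform hypergraphs. It is also natural to ask whether $n^{-2}\log|\{I_G:G\in\cG_n\}|$ has a limit, and if so, what it is.

\end{document}
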